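\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\Add}{\textup{Add}}
\newcommand{\DSS}{\textup{\textsf{DSS}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\cS}{\mathcal S}

\title[Successive Disjoint Stationary Sequences]{A Direct Construction of Successive Disjoint Stationary Sequences}
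\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mitchell forcing, Mahlo cardinals, stationary sets}
\subjclass[2010]{03E35, 03E55}

\begin{document}

\begin{abstract}
We give a short proof of Levine's theorem that two Mahlo cardinals suffice to force disjoint stationary sequences on $\aleph_2$ and $\aleph_3$. A single density argument replaces the analysis of quotient forcings, the Gitik--Krueger costationarity theorem, and the preservation of internally approachable stationary sets. The same argument gives Jakob's extension to all $\aleph_{n+2}$.
\end{abstract}

\maketitle

\section{Introduction and Background}

One way to measure how far a successor cardinal $\mu^+$ is from being approachable is to ask whether many ordinals below it have a stationary family of small subsets all to themselves. Krueger's \emph{disjoint stationary sequences} \cite{Krueger} make this precise. They grew out of his work with Friedman \cite{FK} on a problem of Abraham and Shelah about adding clubs \cite{AS}. Krueger forced such a sequence on a single cardinal and asked whether two successive cardinals can both carry one. Levine showed that they can, and our purpose is to simplify the proof.

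\begin{theorem}[Levine \cite{Levine}]\label{main}
If $\lambda_1<\lambda_2$ are Mahlo cardinals, then some forcing extension has disjoint stationary sequences on both $\aleph_2$ and $\aleph_3$.
\end{theorem}

Levine's argument has four parts. A version of Mitchell forcing is factored at each inaccessible $\alpha$ as $\M_\alpha * \Add(\omega) * \mathbb E$, and the quotient $\mathbb E$ is given a projection analysis of its own. Krueger's strengthening \cite{Krueger} of a theorem of Gitik \cite{Gitik} then supplies, after the middle factor, a stationary set of internally approachable models with new traces on $\alpha$. Internal approachability is used to carry stationarity through $\mathbb E$. Finally, a second forcing of the same kind is shown to preserve the first sequence. Jakob \cite{Jakob} reached all of the cardinals $\aleph_{n+2}$ by taking a product of Levine's posets and controlling its tails with a theory of strong distributivity. For $\aleph_2$ alone one can combine Gitik's theorem with a proper iteration \cite{GK}.

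The main idea here is to prove stationarity directly in the final model. Given a name for a club in $P_\mu(\alpha)$, we build a binary tree of conditions, each forcing some ground-model set into the club, so that the union of these sets along any branch codes that branch. One condition then says ``follow the branch given by the $\alpha$th Cohen real.'' It forces the club to contain a set that first appears together with that real. We never form a quotient of the Mitchell forcing or an elementary submodel, and we quote only textbook facts. The number of cardinals plays no role, so we prove the following statement, of which Theorem~\ref{main} is the case $k=2$ and Jakob's theorem is the case $k=\omega$.

\begin{theorem}\label{general}
Let $1\le k\le\omega$ and let $\seq{\lambda_{n+1}}{n<k}$ be an increasing sequence of Mahlo cardinals. In some forcing extension, for every $n<k$ we have $\lambda_{n+1}=\aleph_{n+2}$ and this cardinal carries a disjoint stationary sequence.
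\end{theorem}

After the proof is complete we also recover the accompanying separation result of \cite{Levine,Jakob}.

\begin{theorem}\label{separation}
In the same extension, for every $n<k$ and every regular $\Theta\ge\aleph_{n+2}$, stationarily many $N\in[H(\Theta)]^{\aleph_{n+1}}$ are internally stationary but not internally club.
\end{theorem}

The ingredients have a history. Our poset is a minor variant of Mitchell's original one \cite{Mitchell}, whose collapsing conditions are partial functions with values in a Cohen algebra, and we view it as a projection of a product as Abraham does \cite{Abraham}. The placement of the Cohen reals follows Levine, the supports follow Jakob, and obtaining disjointness from the stage at which a set appears follows Friedman and Krueger. Lemma~\ref{tree} is a perfect-tree argument of the kind underlying the results of Baumgartner--Taylor \cite{BT} and Gitik \cite{Gitik} on clubs. Mixing conditions along a Cohen generic is familiar from proofs of the approximation property for Mitchell forcing. Our contribution is to apply the tree argument to the forcing conditions themselves, so that there is no intermediate stationary set to preserve.

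\subsection{Basic Definitions}

Stronger conditions are smaller, and we allow preorders as forcing notions. A forcing is \emph{$\mu$-closed} if descending sequences of length less than $\mu$ have lower bounds. Throughout, $\mu$ is regular and uncountable, and $P_\mu(X)$ is the set of subsets of $X$ of size less than $\mu$.

\begin{definition}
A \emph{disjoint stationary sequence} on $\mu^+$ is a sequence $\seq{\cS_\alpha}{\alpha\in S}$ of pairwise disjoint sets, indexed by a stationary $S\subseteq\mu^+\cap\cof(\mu)$, in which each $\cS_\alpha$ is a stationary subset of $P_\mu(\alpha)$. The existence of such a sequence is denoted $\DSS(\mu^+)$.
\end{definition}

If $|X|=\mu$, a \emph{filtration} of $X$ is a continuous $\subseteq$-increasing $\mu$-sequence in $P_\mu(X)$ with union $X$. The range of a filtration is club, and every club in $P_\mu(X)$ contains such a range. A filtration is still a filtration in any outer model where $\mu$ is regular.

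For Theorem~\ref{separation} only, recall that a set $N$ of size $\mu$ is \emph{internally stationary} if $N\cap P_\mu(N)$ is stationary in $P_\mu(N)$, and \emph{internally club} if $N\cap P_\mu(N)$ contains a club.

\subsection{Projections and Preservation Facts}

The material in this subsection is standard; see \cite{Cummings,Jech}. A \emph{projection} $\pi:\P\to\Q$ is a map preserving the order and the trivial condition, such that whenever $q\le\pi(p)$ there is $p'\le p$ with $\pi(p')\le q$. The image of a $\P$-generic filter then generates a $\Q$-generic filter. It follows that if $p$ forces a statement to hold in the induced $\Q$-extension, then $\pi(p)$ forces that statement.

\begin{fact}\label{basic}
Let $\P$ be $\mu$-cc and let $\UU$ be $\mu$-closed.
\begin{enumerate}
\item \textup{(Easton's Lemma)} $\P$ is still $\mu$-cc after forcing with $\UU$.
\item If $\dot C$ is a $\P$-name for a club in $P_\mu(X)$, then the set of $x\in P_\mu(X)$ with $\Vdash_\P\check x\in\dot C$ is club.
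\item $\P\times\UU$ preserves stationary subsets of $\mu$, and it preserves the property of having cofinality at least $\mu$.
\end{enumerate}
\end{fact}

\subsection{Coding Branches by Small Sets}

We need one combinatorial lemma.

\begin{lemma}\label{tree}
Let $\alpha>\mu$ be regular, let $D$ be a nonempty poset, and let $x:D\to P_\mu(\alpha)$. Assume that $d'\le d$ implies $x(d')\supseteq x(d)$, and that $\{d:\xi\in x(d)\}$ is dense for each $\xi<\alpha$. Then there are $d_s\in D$ and $\gamma_s<\alpha$, for $s\in2^{<\omega}$, such that:
\begin{enumerate}
\item if $s\subseteq t$, then $d_t\le d_s$;
\item if $s\cat j\subseteq t$, then $\gamma_s\in x(d_t)$ if and only if $j=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recursively choose $e(a)\in D$ for $a\in\alpha^{<\omega}$ so that $e(a\cat\xi)\le e(a)$ and $\xi\in x(e(a\cat\xi))$. For each $\delta\in\alpha\cap\cof(\omega)$, fix a cofinal map $b_\delta:\omega\to\delta$ and put
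\[
y_\delta=\bigcup_{m<\omega}x(e(b_\delta\rest m)).
\]
Then $|y_\delta|<\mu$, and $y_\delta\cap\delta$ is cofinal in $\delta$.

We first observe that every stationary $E\subseteq\alpha\cap\cof(\omega)$ is \emph{split} by some $\gamma$, in the sense that $\{\delta\in E:\gamma\in y_\delta\}$ and $\{\delta\in E:\gamma\notin y_\delta\}$ are both stationary. By Fodor's Lemma, the first set is stationary for unboundedly many $\gamma<\alpha$. Take $\mu$ such ordinals $\gamma$. Each $y_\delta$ omits one of them, and since $\mu<\alpha$, the same one is omitted for stationarily many $\delta\in E$. This ordinal splits $E$.

Now we define $a_s\in\alpha^{<\omega}$ and stationary sets $E_s$ such that $a_s\subseteq b_\delta$ for all $\delta\in E_s$. Begin with $a_\emptyset=\emptyset$ and $E_\emptyset=\alpha\cap\cof(\omega)$. Given $a_s$ and $E_s$, let $\gamma_s$ split $E_s$.
\begin{itemize}
\item Put $a_{s\cat0}=a_s$ and $E_{s\cat0}=\{\delta\in E_s:\gamma_s\notin y_\delta\}$.
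\item For each $\delta\in E_s$ with $\gamma_s\in y_\delta$, some finite $a$ with $a_s\subseteq a\subseteq b_\delta$ satisfies $\gamma_s\in x(e(a))$. Since $a\in\delta^{<\omega}$, Fodor's Lemma gives one sequence $a_{s\cat1}$ that works for all $\delta$ in a stationary set $E_{s\cat1}\subseteq E_s$.
\end{itemize}
Let $d_s=e(a_s)$. Clause (1) and the case $j=1$ of (2) are immediate. If $s\cat0\subseteq t$, take any $\delta\in E_t\subseteq E_{s\cat0}$. Then $x(d_t)\subseteq y_\delta$ and $\gamma_s\notin y_\delta$.
\end{proof}

\section{The Mitchell Forcing}

\subsection{Defining the Forcing}

Fix cardinals as in Theorem~\ref{general}, and let $\lambda_0=\omega_1$ and $\lambda=\sup_{n<k}\lambda_{n+1}$. For $\beta\le\lambda$, let $\A_\beta$ be the Cohen forcing of finite partial functions from $\beta\times\omega$ to $2$, and write $\A=\A_\lambda$. An $\A$-generic filter $g$ has restrictions $g_\beta=g\cap\A_\beta$ and adds reals $r_\beta$ given by $r_\beta(m)=(\bigcup g)(\beta,m)$.

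For $\omega_1\le\beta<\lambda$, let $R_\beta$ be a set of representatives, modulo forced equality, of the $\A_{\beta+1}$-names for ordinals below $\beta$. Note that $|R_\beta|\le2^{|\beta|}$.

\begin{definition}
Let $\T$ be the set of functions $q=\bigcup_{n<k}q_n$, ordered by reverse inclusion, where:
\begin{enumerate}
\item $\dom q_n$ is a subset of $[\lambda_n,\lambda_{n+1})\times\lambda_n$ of size less than $\lambda_n$;
\item $q(\beta,i)\in R_\beta$ for all $(\beta,i)\in\dom q$.
\end{enumerate}
Let $\M$ be the set of pairs $(p,q)\in\A\times\T$, with $(p',q')\le_\M(p,q)$ if:
\begin{enumerate}[(i)]
\item $p'\supseteq p$ and $\dom q'\supseteq\dom q$;
\item $p'\Vdash_\A q'(\beta,i)=q(\beta,i)$ for all $(\beta,i)\in\dom q$.
\end{enumerate}
\end{definition}

Thus $\T$ is an ordinary product of L\'evy collapses, applied to the sets $R_\beta$. For an interval $I$, we write $q\rest I$ for the restriction of $q$ to pairs $(\beta,i)$ with $\beta\in I$, and $\T\rest I$ for the corresponding factor of $\T$.

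\begin{proposition}\label{projection}
The identity is a projection from $\A\times\T$ to $\M$.
\end{proposition}

\begin{proof}
It clearly preserves the order. If $(p',q')\le_\M(p,q)$, obtain $q''$ from $q'$ by restoring the values of $q$ on $\dom q$. Then $(p',q'')$ is below $(p,q)$ in the product and below $(p',q')$ in $\M$.
\end{proof}

We may therefore study an $\M$-extension $V[G]$ as an inner model of an $\A\times\T$-extension $V[g\times H]$. The filter $g$ is the set of first coordinates of members of $G$, so $g\in V[G]$.

\begin{proposition}\label{cardinals}
Let $n<k$, and let $S_n$ be the set of cardinals in $(\lambda_n,\lambda_{n+1})$ that are inaccessible in $V$.
\begin{enumerate}
\item $\T\rest[\lambda_n,\lambda)$ is $\lambda_n$-closed.
\item $\A\times(\T\rest\alpha)$ is $\alpha$-cc if $\alpha=\omega_1$ or $\alpha\le\lambda$ is inaccessible.
\item In $V[G]$ we have $\lambda_n=\aleph_{n+1}$ and $\lambda_{n+1}=\aleph_{n+2}$, and $S_n$ is a stationary subset of $\lambda_{n+1}\cap\cof(\lambda_n)$.
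\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take unions. For (2), the case $\alpha=\omega_1$ is the ccc of $\A$. If $\alpha\in(\lambda_m,\lambda_{m+1}]$ is inaccessible, the domains have size less than $\lambda_m$, so the $\Delta$-System Lemma applies, and there are fewer than $\alpha$ ways to assign values on the root.

Hence for every $\lambda_m$, the poset $\A\times\T$ is a product of a $\lambda_m$-cc forcing and a $\lambda_m$-closed forcing. By Fact~\ref{basic}(3), in $V[g\times H]$ every $\lambda_m$ is regular, $S_n$ is stationary, and the members of $S_n$ have cofinality at least $\lambda_n$. These statements pass down to $V[G]$. Finally, let $\beta\in[\lambda_m,\lambda_{m+1})$. Sending $i$ to the value of $q(\beta,i)$ under $g$, for any $(p,q)\in G$ with $(\beta,i)\in\dom q$, gives a well-defined function in $V[G]$. By density it maps $\lambda_m$ onto $\beta$. This proves (3).
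\end{proof}

\subsection{Proving the Main Theorems}

Fix $n<k$ and write $\mu=\lambda_n$ and $S=S_n$. In $V[G]$, define for each $\alpha\in S$
\[
\cS_\alpha=\{x\in P_\mu(\alpha):x\in V[g_{\alpha+1}]\setminus V[g_\alpha]\}.
\]

\begin{lemma}\label{stationary}
For every $\alpha\in S$, $\M$ forces that $\cS_\alpha$ is stationary in $P_\mu(\alpha)$.
\end{lemma}

\begin{proof}
Let $\dot C$ be an $\M$-name for the range of a filtration of $\alpha$, and let $(p,q)\in\M$. It suffices to find an extension of $(p,q)$ forcing that $\dot C$ meets $\cS_\alpha$. Put $\UU=\T\rest[\mu,\lambda)$. In $V$, call a pair $(u,x)\in\UU\times P_\mu(\alpha)$ \emph{good} if $(\emptyset,u)\Vdash_\M\check x\in\dot C$.

\begin{claim}\label{good}
For every $(u,x)\in\UU\times P_\mu(\alpha)$ there is a good pair $(u',x')$ with $u'\supseteq u$ and $x'\supseteq x$.
\end{claim}

\begin{proof}
Regarded as an $\A\times\T$-name, $\dot C$ still names a club. Force with $\UU$ below $u$. The remaining factor $\A\times(\T\rest\mu)$ is $\mu$-cc in this extension, so by Fact~\ref{basic}(2) its trivial condition forces some $x'\supseteq x$ into $\dot C$. By closure $x'\in V$, and some $u'\supseteq u$ in the generic forces that $x'$ has this property. Then $(\emptyset,u')$ forces $x'\in\dot C$ in $\A\times\T$, and hence in $\M$.
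\end{proof}

\begin{claim}\label{system}
In $V$ there are good pairs $(u_s,x_s)$ and ordinals $\gamma_s$, for $s\in2^{<\omega}$, such that:
\begin{enumerate}[\upshape(a)]
\item if $s\subseteq t$, then $q\rest[\mu,\lambda)\subseteq u_s\subseteq u_t$ and $x_s\subseteq x_t$;
\item if $s\cat j\subseteq t$, then $\gamma_s\in x_t$ if and only if $j=1$;
\item $\bigcup_s(u_s\rest\alpha)$ is a function.
\end{enumerate}
\end{claim}

\begin{proof}
To arrange (c), we temporarily adjoin a $V$-generic filter $K$ on $\T\rest[\mu,\alpha)$ containing $q\rest[\mu,\alpha)$. This forcing is $\mu$-closed and $\alpha$-cc, so $\mu$ and $\alpha$ stay regular and $P_\mu(\alpha)$ is unchanged. In $V[K]$, let $D$ be the set of good pairs $(u,x)$ with $u\supseteq q\rest[\mu,\lambda)$ and $u\rest\alpha\in K$, ordered by reverse inclusion in both coordinates.

Consider any $(u,x)\in\UU\times P_\mu(\alpha)$ with $u\rest\alpha\in K$. We can apply Claim~\ref{good} to $(w\cup u,x)$ for every $w\supseteq u\rest\alpha$ in $\T\rest[\mu,\alpha)$. So by genericity, $(u,x)$ has a good extension $(u',x')$ with $u'\rest\alpha\in K$. It follows that $D$ is nonempty and that, for each $\xi<\alpha$, the pairs with $\xi\in x$ are dense in $D$.

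Lemma~\ref{tree}, applied in $V[K]$ to the map $(u,x)\mapsto x$, gives a system satisfying (a) and (b). It satisfies (c) because $K$ is a filter. As a countable sequence of elements of $V$, the system belongs to $V$.
\end{proof}

Working in $V$, we merge the $u_s$ into one function $q^*$ with domain $\dom q\cup\bigcup_s\dom u_s$.
\begin{itemize}
\item Let $q^*\rest\alpha=(q\rest\mu)\cup\bigcup_s(u_s\rest\alpha)$, which is a function by (c).
\item For $(\beta,i)$ in the domain with $\beta\ge\alpha$, let $q^*(\beta,i)\in R_\beta$ name the following ordinal: the value of $u_{r_\alpha\rest m}(\beta,i)$ for the least $m$ such that $(\beta,i)\in\dom u_{r_\alpha\rest m}$, or $0$ if there is no such $m$.
\end{itemize}
The second clause describes an $\A_{\beta+1}$-name because $\A_{\beta+1}$ adds $r_\alpha$. The domain is a countable union of domains of conditions, so $q^*\in\T$.

Let $p_s\in\A$ be the condition $\{((\alpha,m),s(m)):m<|s|\}$, which says that $s\subseteq r_\alpha$. By (a) and the definition of $q^*$,
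\begin{equation}\label{follow}
(p_s,q^*)\le_\M(\emptyset,u_s)\quad\text{for all }s\in2^{<\omega}.
\end{equation}
The case $s=\emptyset$, together with $q^*\rest\mu=q\rest\mu$, shows that $(p,q^*)\le_\M(p,q)$.

Suppose that $(p,q^*)\in G$, and let $C$ be the value of $\dot C$. If $s\subseteq r_\alpha$, then $p_s\in g$, so $G$ contains a condition below $(p_s,q^*)$. By \eqref{follow} and goodness, $x_s\in C$. Since $C$ is closed,
\[
z=\bigcup_{m<\omega}x_{r_\alpha\rest m}\in C.
\]
Clearly $z\in V[g_{\alpha+1}]$. On the other hand, (b) gives
\[
r_\alpha(m)=1\iff\gamma_{r_\alpha\rest m}\in z,
\]
so $r_\alpha$ can be recovered recursively from $z$ and the ground-model sequence $\seq{\gamma_s}{s\in2^{<\omega}}$. As $r_\alpha\notin V[g_\alpha]$, we have $z\notin V[g_\alpha]$. Thus $z\in C\cap\cS_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
Work in $V[G]$. By Proposition~\ref{cardinals}, $\mu^+=\lambda_{n+1}=\aleph_{n+2}$ and $S$ is a stationary subset of $\mu^+\cap\cof(\mu)$. Each $\cS_\alpha$ is stationary by Lemma~\ref{stationary}. If $\alpha<\beta$ are in $S$, then $\cS_\alpha$ is contained in $V[g_\beta]$ while $\cS_\beta$ is disjoint from $V[g_\beta]$. So $\seq{\cS_\alpha}{\alpha\in S}$ witnesses $\DSS(\aleph_{n+2})$, and $n<k$ was arbitrary.
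\end{proof}

The separation result now follows by a closure argument.

\begin{proof}[Proof of Theorem~\ref{separation}]
Let $\kappa=\lambda_{n+1}$. In $V[G]$, fix a club $\mathcal C\subseteq[H(\Theta)]^\mu$, an ordinal $\theta$, and a bijection $f:\theta\to H(\Theta)$ that is the identity on $\kappa$. Given $F:P_\mu(\theta)^V\to P_\kappa(\theta)$, say that $X\in P_\kappa(\theta)$ is \emph{$F$-closed} if $F(y)\subseteq X$ for all $y\subseteq X$ in $\dom F$. Choose $F$ so that whenever $X\supseteq\mu$ is $F$-closed, $N=f[X]$ satisfies:
\begin{enumerate}[(a)]
\item $N\in\mathcal C$;
\item $f[y]\in N$ for all $y\subseteq X$ in $\dom F$;
\item if $a\in N$, $\beta\in S$ and $a\cap\kappa\in\cS_\beta$, then $\beta\in N$.
\end{enumerate}
For (a) we use the fact that every club in $P_\kappa(\theta)$ contains all closure points of some function $[\theta]^{<\omega}\to P_\kappa(\theta)$ \cite[Chapter 8]{Jech}. For (c) we use that $a$ determines $\beta$.

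Let $V'=V[H\rest[\kappa,\lambda)]$. This is a $\kappa$-closed extension of $V$, so $\kappa$ is inaccessible and $S$ is stationary in $V'$. Since $V[g\times H]$ is a $\kappa$-cc extension of $V'$, there is $F':P_\mu(\theta)^V\to P_\kappa(\theta)$ in $V'$ with $F(y)\subseteq F'(y)$ for all $y$. In $V'$, build a continuous increasing chain $\seq{X_\xi}{\xi<\kappa}$ in $P_\kappa(\theta)$ such that $X_{\xi+1}$ includes $\xi$ and every $F'(y)$ with $y\in P_\mu(X_\xi)$. Pick $\alpha\in S$ with $X_\alpha\cap\kappa=\alpha$. Then $X=X_\alpha$ is $F$-closed and lies in $V$. So $N=f[X]$ is in $\mathcal C$, and $N\cap\kappa=\alpha$.

By Fact~\ref{basic}(1) and (2), $P_\mu(X)^V$ is stationary in $V[g\times H]$, and hence in $V[G]$. So $N$ is internally stationary by (b). If $N$ were internally club, it would have a filtration $\seq{N_i}{i<\mu}$ with every $N_i\in N$. The sets $N_i\cap\kappa$ would form a filtration of $\alpha$, so one of them would lie in $\cS_\alpha$. Then (c) would give $\alpha\in N$, a contradiction.
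\end{proof}

\section{Further directions}

Our proof spends a separate real on each index of each sequence, so the continuum is at least $\aleph_3$ in the model for Theorem~\ref{main}. The method therefore says nothing about the following.

\begin{question}
Is $\DSS(\aleph_2)\wedge\DSS(\aleph_3)$ consistent with $2^\omega=\aleph_2$, and if so, from what large cardinals?
\end{question}

\end{document}
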